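\documentclass[aps,twocolumn,pra,10pt]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Higher-moment dimension tests in the prepare-and-measure scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sikora, Varvitsiotis and Wei bounded the dimension of the systems sent in a prepare-and-measure experiment using the mean square of the overlaps between the observed distributions. We extend their bound to all even moments, with no assumption of purity. If the $2k$-th moment is $\Phi_k$, the dimension is at least $(1-o(1))\sqrt{k/e}\,\Phi_k^{-1/k}$ when $k$ and $\Phi_k^{-1/k}$ are large. At every order $k$, our bound is within a factor $9$ of the best one that this moment can give, and a variational refinement is asymptotically exact. As an application, we determine, up to a factor $O(\sqrt{\log(1/\delta)})$, the dimension needed for $N$ states to be pairwise distinguishable with small error $\delta$. We also give explicit correlations for which we certify dimension $\Omega(h^3)$, while the fidelity, rank, trace-norm and information bounds give at most $h^2$.
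\end{abstract}

\maketitle

The dimension of a quantum system can be bounded from below without a model of the devices that act on it. Such tests were first developed for Bell experiments~\cite{BPA08} and then for the prepare-and-measure (PM) scenario~\cite{GBHA10,BNV13,BQB14}; see~\cite{Rev1,Rev2} for recent reviews. Most of them are tailored to one experiment. Only a few are explicit functions of the data that apply to any number of preparations, measurements and outcomes. These are based on mutual information~\cite{WCD08}, on the rank or trace norm of the data matrix~\cite{dV17,dV19}, or on fidelities.

The fidelity bound is due to Sikora, Varvitsiotis and Wei~\cite{SVW16}, following the single-measurement case of Lee, Wei and de Wolf~\cite{LWdW}. It has a basic limitation. If all squared overlaps equal $\varepsilon$, it never certifies a dimension above $1/\varepsilon$, however many preparations are used.

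For pure states, the remedy is to take higher moments. The Welch bounds~\cite{Welch} do this, and they have recently been strengthened~\cite{CGB26}. A device-independent test, however, must allow mixed states. The mixed-state Welch inequality of~\cite{CGGZ} concerns the Hilbert--Schmidt inner product and a fixed reference ensemble. One can instead pass to purifications, as in the multicopy bound of~\cite{KCP26}, but this replaces the dimension $d$ by $d^2$ and loses even the bound of~\cite{SVW16}. A further obstacle is that matrices of pairwise fidelities need not be positive semidefinite~\cite{FMRZ}.

In this work we prove Welch-type bounds for the fidelity of arbitrary mixed states. They give a hierarchy of dimension tests whose first level is the bound of~\cite{SVW16}, and every level is optimal up to a universal factor. The main tool is that a randomly signed version of the fidelity has positive semidefinite even moments. We then find the asymptotically sharp form of the tests, apply them to pairwise state discrimination, and compare them with the other general bounds.

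\medskip
{\em The setting.} A preparer sends one of $N$ states $\rho_x$, and an independent measurer applies one of $M$ measurements $\{\Pi^y_b\}_b$. The PM correlation is $p(b|x,y)=\Tr(\rho_x\Pi^y_b)$, and $\D(p)$ is the least dimension in which it can be realized. As in~\cite{SVW16}, the devices share no randomness. Define the overlaps
\[
\omega(x,x')=\min_y\sum_b\sqrt{p(b|x,y)\,p(b|x',y)}
\]
and, for a probability distribution $q$ on the preparations, their moments
\[
\Phi_k(p,q)=\sum_{x,x'}q_xq_{x'}\,\omega(x,x')^{2k}.
\]
The theorem of~\cite{SVW16} reads
\begin{equation}\label{svw}
\D(p)\ge 1/\Phi_1(p,q).
\end{equation}
We write $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$. Fuchs and Caves~\cite{FC95} showed that $F$ is the minimum, over all measurements, of the overlap of the two outcome distributions. In particular, $F(\rho_x,\rho_{x'})\le\omega(x,x')$.

We use standard facts on Schur polynomials $s_\lambda$; see~\cite[Ch.~7]{EC2} and, for Schur--Weyl duality, the review in~\cite{HHJWY}. Unless stated otherwise, $\sum_\lambda$ runs over the partitions of $k$ with at most $d$ rows. The number $P(k)$ of all partitions of $k$ is at most $\min\{2^k,e^{\pi\sqrt{2k/3}}\}$. Let $f_\lambda$ be the number of standard Young tableaux of shape $\lambda$, and let $w_\lambda=w_\lambda(d)$ be $s_\lambda$ evaluated at $d$ ones. For a matrix $A$, $s_\lambda(A)$ denotes $s_\lambda$ at its eigenvalues.

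For each $\lambda$ there is a map $\pi_\lambda$ from $d\times d$ to $w_\lambda\times w_\lambda$ matrices which preserves products and adjoints, is irreducible on the unitary group, and satisfies $\Tr\,\pi_\lambda(A)=s_\lambda(A)$. Moreover, for every state $\rho$,
\begin{equation}\label{facts}
\sum_\lambda f_\lambda s_\lambda(\rho)=1,\qquad
\sum_\lambda w_\lambda^2=\frac{(d^2)_k}{k!},
\end{equation}
where $(a)_k=a(a+1)\cdots(a+k-1)$.

\medskip
{\em Deriving the moment bounds.} For a partition $\lambda$ of $k$ with $\ell$ rows, put
\[
g_\lambda=(2k)!\,\det\Big[\frac{1}{(2\lambda_i-2i+2j)!}\Big]_{i,j=1}^{\ell},
\]
with $1/n!=0$ for $n<0$. We will see that $g_\lambda\ge f_\lambda^2$. Define
\[
V_k(d)=\sum_\lambda\frac{f_\lambda^2}{g_\lambda}\,w_\lambda(d),\qquad W_k(d)=\sum_\lambda w_\lambda(d).
\]
Both increase with $d$. Littlewood's identity for the sum of all Schur polynomials gives
\begin{equation}\label{gen}
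\sum_{k\ge0}W_k(d)\,t^k=(1-t)^{-d}(1-t^2)^{-d(d-1)/2}.
\end{equation}
The following is our main result.

\medskip
\textbf{Theorem 1.} Let $p$ be a PM correlation and $d=\D(p)$. For every distribution $q$ and every integer $k\ge1$,
\begin{equation}\label{main}
1/\Phi_k(p,q)\le V_k(d)\le W_k(d).
\end{equation}
In particular,
\begin{equation}\label{explicit}
\D(p)^2\ge k\Big(e^{-1-2/\sqrt k}\,\Phi_k(p,q)^{-2/k}-1\Big).
\end{equation}

\medskip
The proof rests on a lemma. Let $a_1,\dots,a_d$ be the singular values of $\sqrt\rho\sqrt\sigma$, so that $F(\rho,\sigma)=\sum_ia_i$ and $\rho\sigma$ has eigenvalues $a_i^2$. With independent uniform signs $\xi_i=\pm1$, define
\[
R_k(\rho,\sigma)=\E_\xi\Big(\sum_i\xi_ia_i\Big)^{2k}.
\]

\textbf{Lemma.} If $\rho$ has rank at most $r$, then
\begin{equation}\label{sandwich}
R_k(\rho,\sigma)\le F(\rho,\sigma)^{2k}\le2^{r-1}R_k(\rho,\sigma).
\end{equation}
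Furthermore, $g_\lambda\ge f_\lambda^2$ for every $\lambda$, and
\begin{equation}\label{expand}
R_k(\rho,\sigma)=\sum_\lambda g_\lambda\,s_\lambda(\rho\sigma).
\end{equation}

\textbf{Proof}: The first inequality in \eqref{sandwich} is the triangle inequality. The second holds because at most $r$ of the $a_i$ are nonzero, and their signs all agree with probability at least $2^{1-r}$.

The Cauchy and Jacobi--Trudi identities say that, for any sequence $(c_n)$ with $c_0=1$ and $c_n=0$ for $n<0$,
\[
\prod_i\sum_{n}c_nz_i^n=\sum_{\text{all }\lambda}\det[c_{\lambda_i-i+j}]\,s_\lambda(z).
\]
Take $c_n=t^{2n}/(2n)!$ and $z_i=a_i^2$. The left side becomes $\prod_i\cosh(ta_i)=\E_\xi\exp(t\sum_i\xi_ia_i)$. Comparing coefficients of $t^{2k}$ gives \eqref{expand}.

Aitken's formula states that a skew shape $\mu/\nu$ with $n$ cells has $n!\det[1/(\mu_i-\nu_j-i+j)!]$ standard tableaux. Hence $g_\lambda$ counts the standard tableaux with $\nu=(\ell-1,\dots,1,0)$ and $\mu=2\lambda+\nu$. Record the rows occupied by $1,2,\dots,2k$. This identifies the tableaux with the words that have $2\lambda_i$ letters $i$ and satisfy $\#(i+1)\le\#i+1$ in every prefix, for all $i$. In the same way, $f_\lambda$ counts the words that have $\lambda_i$ letters $i$ and satisfy $\#(i+1)\le\#i$ in every prefix. Concatenating two words of the second kind gives a word of the first kind, injectively. Thus $g_\lambda\ge f_\lambda^2$. \hfill$\square$

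\medskip
Up to conjugation of partitions, the symmetric-function identity behind \eqref{expand} is the expansion studied by Amdeberhan, Shareshian and Stanley for the series $\sec\sqrt t$~\cite{ASS26}. Bounding a single $s_\lambda(\rho\sigma)$ by a multiple of $F^{2k}$ is an idea of Haah et al.~\cite{HHJWY}, and dropping the multiplicity spaces of $\rho^{\otimes k}$ is familiar from state compression~\cite{YCE}. What we use here is that \eqref{expand} is a positive semidefinite kernel which approximates $F^{2k}$ from both sides.

\medskip
\textbf{Proof of Theorem 1}: Realize $p$ with states $\rho_x$ on $\C^d$. Put $T_\lambda=\sum_xq_x\pi_\lambda(\rho_x)$ and $m_\lambda=\Tr\,T_\lambda$. The matrix $T_\lambda$ is Hermitian of size $w_\lambda$, so $\Tr\,T_\lambda^2\ge m_\lambda^2/w_\lambda$. Since $s_\lambda(\rho\sigma)=\Tr[\pi_\lambda(\rho)\pi_\lambda(\sigma)]$, the Lemma gives
\begin{align}
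\Phi_k(p,q)&\ge\sum_{x,x'}q_xq_{x'}R_k(\rho_x,\rho_{x'})\notag\\
&=\sum_\lambda g_\lambda\Tr\,T_\lambda^2\ \ge\ \sum_\lambda\frac{g_\lambda m_\lambda^2}{w_\lambda}.\label{key}
\end{align}
By \eqref{facts}, $\sum_\lambda f_\lambda m_\lambda=1$. The Cauchy--Schwarz inequality therefore shows that the last sum in \eqref{key} is at least $1/V_k(d)$. Together with $g_\lambda\ge f_\lambda^2$, this proves \eqref{main}.

For $0<t<1$, equation \eqref{gen} implies
\[
W_k(d)\le t^{-k}(1-t^2)^{-d^2/2}\Big(\frac{1+t}{1-t}\Big)^{d/2}.
\]
Choose $t=\tanh u$ with $\sinh u=\sqrt k/d$. The first factor equals $(1+d^2/k)^{k/2}$. The second equals $(1+k/d^2)^{d^2/2}\le e^{k/2}$, and the third equals $e^{du}\le e^{\sqrt k}$. Raising \eqref{main} to the power $2/k$ now gives \eqref{explicit}. \hfill$\square$

\medskip
We make three remarks. First, $V_1(d)=d$, so $k=1$ is exactly \eqref{svw}. From $g_{(2)}=1$ and $g_{(1,1)}=5$ we get the next level,
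\[
\Phi_2(p,q)\ge\frac5{3d^2+2d}.
\]
For $d\ge2$ this is strictly stronger than the inequality $\Phi_2\ge\Phi_1^2\ge1/d^2$ implied by \eqref{svw}.

Second, the Welch bound for purifications is $1/\Phi_k\le(d^2)_k/k!$. By \eqref{facts} and Cauchy--Schwarz,
\begin{equation}\label{root}
W_k(d)^2\le P(k)\,(d^2)_k/k!.
\end{equation}
So Theorem 1 replaces that bound by its square root, up to a factor subexponential in $k$.

Third, one need not search for the best $q$, a task noted in~\cite{SVW16} to be NP-hard in general. In the spirit of Schrijver's variant of the Lov\'asz bound~\cite{Sch79}, let $\tau_k$ be the largest $\tau$ for which some real symmetric matrix $G$ satisfies $G\succeq\tau\mathbf 1\mathbf 1^\top$ and $G_{xx'}\le\omega(x,x')^{2k}$ for all $x,x'$. This is a semidefinite program of size $N$, and $\tau_k\le\Phi_k(p,q)$ for every $q$. The second line of \eqref{key} holds for any real vector $q$, for which $\sum_\lambda f_\lambda m_\lambda=\sum_xq_x$. Hence $G_{xx'}=R_k(\rho_x,\rho_{x'})$ is feasible with $\tau=1/V_k(d)$, and $1/\tau_k\le V_k(d)$.

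\medskip
{\em Optimality at every order.} For pure states, the Welch bound has the factor $k$ where Theorem 1 has $\sqrt k$. We now show that this loss is unavoidable. Even the weaker inequality in \eqref{main} extracts all the information in $\Phi_k$, up to a constant factor.

\medskip
\textbf{Theorem 2.} Let $k\ge1$ and $0<\varphi\le1$, and let $d$ be the least positive integer with $W_k(d)\ge1/\varphi$. If $\Phi_k(p,q)=\varphi$, then $\D(p)\ge d$. Conversely, there are a PM correlation $p$ with binary measurements and a distribution $q$ such that $\Phi_k(p,q)=\varphi$ and $\D(p)\le9d$.

\medskip
\textbf{Proof}: The first claim is Theorem 1. For the second we use random mixed states, as in Winter's identification codes~\cite{Win04}. Fix $r\le n$. Draw $N$ independent uniformly random unit vectors $\psi_x\in\C^n\otimes\C^r$, and let $\rho_x$ be their reduced states on $\C^n$. Almost surely the projector $Q_x$ onto the support of $\rho_x$ has rank $r$. Let measurement $y\in\{1,\dots,N\}$ be $\{Q_y,I-Q_y\}$. Taking $y=x$ gives
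\[
\omega(x,x')^2\le\Tr(Q_x\rho_{x'})=\|(Q_x\otimes I)\psi_{x'}\|^2 .
\]
For $x\ne x'$, the right side is the squared length of the projection of a random unit vector in $\C^{nr}$ onto an independent subspace of dimension $r^2$. It is a beta variable with $k$-th moment
\[
\beta=(r^2)_k/(nr)_k .
\]
For uniform $q$ we thus have $\E\,\Phi_k\le1/N+\beta$. If $\beta<\varphi$, then for large $N$ some draw has $\Phi_k<\varphi$. Moving $q$ continuously to a point mass, where $\Phi_k=1$, reaches the value $\varphi$. It remains to show that $\beta W_k(d)<1$ for $n=9d$ and a suitable $r$.

For $r=\lceil\sqrt k\rceil\le2\sqrt k$ and any $n\ge r$,
\begin{equation}\label{beta}
\beta\le\Big(\frac{r^2+k}{nr}\Big)^k\le\Big(\frac{5\sqrt k}{2n}\Big)^k .
\end{equation}
Suppose $k\le d^2$, and use this $r$. The bounds $P(k)\le2^k$, $(d^2)_k\le(2d^2)^k$ and $k!\ge(k/e)^k$ turn \eqref{root} into $W_k(d)\le(2\sqrt e\,d/\sqrt k)^k$. Hence $\beta W_k(d)\le(5\sqrt e/9)^k<1$.

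Suppose instead that $k>d^2$. Take $r=d$ and write $m=d^2$. By \eqref{facts}, $W_k(d)\le(m)_k/k!$, so $\beta W_k(d)\le u_k$, where $u_j=(m)_j^2/[(9m)_j\,j!]$. Now
\[
u_m=\binom{2m-1}{m}\prod_{j=0}^{m-1}\frac{m+j}{9m+j}\le\Big(\frac45\Big)^m,
\]
and for $j\ge m$,
\[
\frac{u_{j+1}}{u_j}=\frac{(m+j)^2}{(9m+j)(j+1)}\le1 .
\]
Therefore $u_k<1$. \hfill$\square$

\medskip
{\em The sharp constant.} The best possible test based on the $2k$-th moment is described by
\[
E_k(d)=\inf\{\Phi_k(p,q):\D(p)\le d\},
\]
where all numbers of preparations, measurements and outcomes are allowed. We show that, to leading exponential order, this reduces to a minimization over one spectrum. For a probability vector $\alpha\in\mathbb R^d$, put
\[
J(\alpha)=\sum_\lambda\frac{g_\lambda\,s_\lambda(\alpha)^2}{w_\lambda(d)},\qquad L_k(d)=\min_\alpha J(\alpha).
\]

\textbf{Theorem 3.} For all $k$ and $d$, we have $E_k(d)\ge L_k(d)/P(k)$. For all sufficiently large $k$ and all $d$, we have $E_k(d)\le e^{25k^{7/8}}L_k(d)$. Hence $E_k(d)^{1/k}=(1+O(k^{-1/8}))L_k(d)^{1/k}$, uniformly in $d$.

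\medskip
\textbf{Proof}: Let $\alpha_x$ be the spectrum of $\rho_x$ in a $d$-dimensional realization. Since $s_\lambda(\alpha_x)\ge0$,
\begin{align*}
\sum_\lambda\sqrt{\frac{g_\lambda}{w_\lambda}}\,m_\lambda
&=\sum_xq_x\sum_\lambda\sqrt{\frac{g_\lambda}{w_\lambda}}\,s_\lambda(\alpha_x)\\
&\ge\sum_xq_x\sqrt{J(\alpha_x)}\ge\sqrt{L_k(d)} .
\end{align*}
The first claim follows from \eqref{key} and Cauchy--Schwarz.

For the second claim, let $\rho$ and $\sigma$ be independent Haar-random states with the same spectrum $\alpha$. Schur's lemma gives $\E\,\pi_\lambda(\rho)=s_\lambda(\alpha)I/w_\lambda$, so
\begin{equation}\label{haar}
\E\,s_\lambda(\rho\sigma)=s_\lambda(\alpha)^2/w_\lambda,\qquad \E\,R_k(\rho,\sigma)=J(\alpha).
\end{equation}
Draw $N$ such states, and give each pair a measurement that attains its fidelity. Letting $N\to\infty$ shows that $E_k(d)\le\E\,F(\rho,\sigma)^{2k}$. By \eqref{sandwich}, if $\alpha$ has at most $r$ nonzero entries, then
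\begin{equation}\label{rank}
E_k(d)\le2^{r-1}J(\alpha).
\end{equation}

Set $r=\lceil k^{7/8}\rceil$ and $m=\lceil k^{3/4}\rceil$, and let $\alpha$ minimize $J$, with entries in decreasing order. If $d\le r$, then \eqref{rank} finishes the proof. Assume $d>r$, and let $\eta=\sum_{i>r}\alpha_i$. We claim that
\begin{equation}\label{tail}
\eta\le6k^{-1/8}.
\end{equation}

As $m/r\le2k^{-1/8}$, we may assume $\eta>m/r$. Let $e_m=s_{(1^m)}$ be the elementary symmetric polynomial. Each $\alpha_i$ with $i>r$ is at most $1/r$. Choosing $m$ distinct such indices one after another therefore gives
\[
m!\,e_m(\alpha)\ge(\eta-m/r)^m .
\]
All terms in the multinomial expansion of $R_m$ have nonnegative expectation. Keeping those in which $m$ distinct indices occur twice each gives $R_m\ge(2m)!\,2^{-m}e_m(\rho\sigma)$. Apply the first identity in \eqref{haar} with $w_{(1^m)}=\binom dm\le d^m/m!$, and use $(2m)!/m!\ge m^m$. This yields
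\[
\E\,R_m\ge\Big(\frac{m(\eta-m/r)^2}{2d}\Big)^m .
\]
Since $m\le k$, the monotonicity of $L^p$ norms, taken jointly over the signs and the states, gives $(\E\,R_m)^{1/m}\le(\E\,R_k)^{1/k}=L_k(d)^{1/k}$. On the other hand, the first claim and the construction in Theorem 2, with $n=d$ in \eqref{beta}, give
\[
L_k(d)\le P(k)E_k(d)\le(5\sqrt k/d)^k .
\]
Hence $(\eta-m/r)^2\le10\sqrt k/m\le10k^{-1/4}$, which proves \eqref{tail}.

For large $k$ we now have $\eta\le1/2$. Let $\alpha'=(\alpha_1,\dots,\alpha_r,0,\dots,0)/(1-\eta)$. Each $s_\lambda$ is homogeneous of degree $k$ with nonnegative coefficients, so
\[
J(\alpha')\le(1-\eta)^{-2k}J(\alpha)\le e^{24k^{7/8}}L_k(d).
\]
Applying \eqref{rank} to $\alpha'$ completes the proof. \hfill$\square$

\medskip
The proof shows that the unitary orbit of a single density matrix is asymptotically optimal among all ensembles.

Theorem 3 also removes the factor $9$ when the certified dimension is large. Given $\varphi$, let $d$ be the least integer with $L_k(d)/P(k)\le\varphi$. Then $\Phi_k(p,q)=\varphi$ implies $\D(p)\ge d$. By the hook-content formula, $w_\lambda(d)$ is proportional to a product of $k$ factors $d+c$ with $c<k$. Padding $\alpha$ with zeros thus gives, for $d'\ge d$,
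\[
L_k(d')\le\Big(\frac{d+k}{d'+k}\Big)^kL_k(d).
\]
If $k$ is large and $d\ge k$, it follows that $E_k(d')<\varphi$ for some $d'=(1+O(k^{-1/8}))d$. Varying $q$ as before, we find that the value $\varphi$ is attained in dimension $d'$.

\medskip
{\em Pairwise state discrimination.} The dimension witness of Brunner, Navascu\'es and V\'ertesi~\cite{BNV13} assigns a measurement to each pair of preparations and asks that it tell them apart. It was shown in~\cite{SVW16} to follow from \eqref{svw}. Higher moments give much more when $N$ is large.

\medskip
\textbf{Corollary.} Let $0<\varepsilon\le1/13$ and $N\ge1/\varepsilon$. If $\omega(x,x')^2\le\varepsilon$ for all $x\neq x'$, then
\begin{equation}\label{pack}
\D(p)\ge\frac1{18\,\varepsilon}\sqrt{\frac{\ln N}{\ln(1/\varepsilon)}} .
\end{equation}

\textbf{Proof}: Take $q$ uniform and $k=\lfloor\ln N/\ln(1/\varepsilon)\rfloor\ge1$. Then $\Phi_k\le1/N+\varepsilon^k\le2\varepsilon^k$, and \eqref{explicit} gives
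\[
\D(p)^2\ge\frac k{\varepsilon^2}\Big(\frac1{4e^3}-\varepsilon^2\Big)\ge\frac{k}{162\,\varepsilon^2}.
\]
Finally, $k\ge\ln N/(2\ln(1/\varepsilon))$. \hfill$\square$

\medskip
By~\cite{FC95}, the same bound holds for the dimension of any $N$ density matrices with pairwise squared fidelities at most $\varepsilon$.

Let $d(N,\delta)$ be the least dimension containing $N$ states of which any two can be distinguished with error probability at most $\delta$. The Fuchs--van de Graaf inequality~\cite{FvdG} gives $\omega^2\le4\delta$ for the corresponding measurements. In the other direction, Lalonde, Mande and de Wolf~\cite{LMdW} constructed $N$ projectors $Q_x$ of a common rank $r$, in dimension $O(\sqrt{\log N}/\delta)$, with $\Tr(Q_xQ_{x'})<\delta r$ for $x\ne x'$. The states $Q_x/r$ are pairwise distinguishable with error $\delta$. Thus, for $\delta\le1/52$ and $N\ge1/(4\delta)$,
\[
\Omega\bigg(\frac1\delta\sqrt{\frac{\log N}{\log(1/\delta)}}\bigg)\le d(N,\delta)\le O\bigg(\frac{\sqrt{\log N}}\delta\bigg).
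\]

A lower bound of this order was known when one measurement separates each state from \emph{all} the others~\cite{LWdW,LMdW}. It comes from Alon's bound on the rank of a perturbed identity matrix~\cite{Alon}, and the pairwise promise does not supply such measurements. Under the pairwise promise, the best earlier bounds we know are $\Omega(1/\delta)$, from \eqref{svw}, and $\Omega\big(\sqrt{\log N/(\delta\log(1/\delta))}\big)$, from Alon's bound applied to purifications. For $N=2^n$ and $\delta=1/n$, both are $O(n)$. The Corollary shows that the answer is $n^{3/2}$, up to a factor $O(\sqrt{\log n})$.

\medskip
{\em Relation to PSD-rank and other general bounds.} For $M=1$, $\D(p)$ is the positive semidefinite rank of the stochastic matrix $p$~\cite{LWdW}, so Theorem 1 is also a new lower bound on PSD-rank. The next example shows that it can exceed the other general bounds by a polynomial factor.

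Let $h\ge2$ and $n=h^3$. The preparations are the strings $x\in\{1,\dots,h\}^n$, and there is one measurement. Its outcome $(i,b)$ is a random position together with a noisy copy of the letter there:
\[
p(i,b|x)=\frac1n\Big[\Big(1-\frac1h\Big)\delta_{b,x_i}+\frac1{h^2}\Big].
\]
If $x$ and $x'$ agree in $T$ positions, then $\omega(x,x')=T/n+(1-T/n)\theta$, where
\[
\theta=\frac2h\sqrt{1-\frac1h+\frac1{h^2}}+\frac{h-2}{h^2}\in\Big[\frac1h,\frac3h\Big].
\]
For uniform $q$, the variable $T$ is binomial with mean $h^2$. We have $\E\,T^j=h^2\,\E(1+T')^{j-1}$, where $T'$ is binomial with one trial fewer. Minkowski's inequality and induction then give $(\E\,T^j)^{1/j}\le h^2+j$. With $k=h^2$ we obtain $\Phi_k^{1/(2k)}\le3h^2/n+3/h=6/h$, and \eqref{explicit} yields
\[
\D(p)\ge h^3/60
\]
for all large $h$.

In contrast, \eqref{svw} is at most $h^2$ for every $q$, since all overlaps are at least $1/h$. The bound $\sqrt{\mathrm{rank}\,p}$~\cite{LWdW,dV17} is at most $\sqrt{nh}=h^2$. Every entry of $p$ is at most $1/n$, which is $h$ times the uniform probability. So the guessing bound $\sum_{i,b}\max_xp(i,b|x)$ and the mutual-information bound~\cite{WCD08,LWdW} are at most $h$, and the combined fidelity and guessing bound $B_5$ of~\cite{LWdW} is at most $h^2$. Each of the $nh$ columns of $p$ has squared Euclidean norm at most $N/(n^2h)$, so the trace-norm bound $\|p\|_1^2/N$~\cite{dV19} is at most $h$. Arguments based on the zero pattern give nothing, because all entries are positive.

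The comparison does not always go this way. For random access codes on $M$ bits with a fixed success probability below $1$, all overlaps equal one positive constant. The construction of~\cite{LMdW} achieves smaller overlaps in dimension $O(\sqrt M)$, so our tests cannot certify more than that, whereas Nayak's bound~\cite{Nay99} is exponential in $M$.

\medskip
{\em Conclusions.} We extended the fidelity test of~\cite{SVW16} to all even moments of the observed overlaps, for arbitrary PM correlations. Each test is optimal for its moment up to a factor $9$ in the dimension, and a minimization over one spectrum gives the asymptotically sharp form. Two questions remain open. We have no closed form for the spectrum that attains $L_k(d)$. We also do not know whether the factor $\sqrt{\ln(1/\varepsilon)}$ in \eqref{pack} can be removed; it parallels the logarithmic gap in Alon's bound.

\end{document}
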